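\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[A short proof of the Gutierrez--Maquera theorem]
{Foliations of $\R^3$ by Planes: a Short Proof of the
Gutierrez--Maquera Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutierrez and Maquera showed that if the real eigenvalues of the
derivative of a $C^2$ map $Y:\R^3\to\R^3$ stay away from zero, then
the level surfaces of each coordinate of $Y$ are unions of planes.
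We prove this by pushing a path along the gradient of one explicit
function. No vanishing cycles, half-Reeb components or perturbations
of $Y$ to a generic map are needed. We also give a short proof of
their bijectivity theorem for polynomial maps. That proof uses no
spectral hypothesis, so it establishes Jelonek's Real Jacobian
Conjecture in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C^2$ map $Y=(f,g,h):\R^3\to\R^3$, and write $\spec(Y)$ for
the set of complex numbers that occur as an eigenvalue of some $DY_x$,
$x\in\R^3$. When $0\notin\spec(Y)$, each $k\in\{f,g,h\}$ is a
submersion, and the connected components of its level sets are the
leaves of a foliation $\F(k)$. Our main purpose is to give a short
proof of the following result of Gutierrez and Maquera
\cite[Theorem 1.1]{GM}.

\begin{theorem}\label{thm:fol}
Suppose that $\spec(Y)\cap(-\epsilon,\epsilon)=\emptyset$ for some
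$\epsilon>0$, and let $k\in\{f,g,h\}$. Then every leaf of $\F(k)$ is a
plane. Hence $\F(k)$ is conjugate to $F_k\times\R$ for some foliation
$F_k$ of $\R^2$.
\end{theorem}

The proof in \cite{GM} has three stages. A Novikov-type argument turns
a leaf that is not a plane into a vanishing cycle and a half-Reeb
component. A rotation then yields another half-Reeb component, with
unbounded projection on an axis. Finally, $Y$ is made generic by jet
transversality, and an eigenvalue is integrated along a curve of
tangencies. The later papers \cite{FMV} and \cite{BDV} quote the
theorem from \cite{GM}, and we know of no other proof.

Here the three stages are replaced by one deformation argument in a
compact set, for the function
\[
 \rho(x,t)=|Y(x)-tx-c|^2-R^2t^2 .
\]
By the spectral condition, $\nabla_x\rho\ne0$ wherever $\rho>0$ and
$|t|<\epsilon$. On the sphere $|x|=R$ the function $\rho$ is affine in
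$t$, and this makes estimates at infinity unnecessary. As in
\cite{GM}, the last sentence of the theorem follows from the preceding
one by Palmeira's theorem.

The family $Y(x)-tx$ occurs in \cite{FGR} and \cite{GM}, where it is
used to pass from a two-sided spectral condition to a one-sided one.
Mountain pass arguments for the distance from $Y(x)$ to a point are
well known in global inversion, see \cite{Kat} and \cite{CM}.
Intersection numbers were applied to preimages of hyperplanes by
Balreira \cite{Bal}. What we add is to treat $t$ as a variable of the
deformation and to subtract the term $R^2t^2$.

\medskip
For the second result we need a definition. A map $Y:\R^n\to\R^n$ is
\emph{proper at} $y$ if some compact neighborhood of $y$ has compact
preimage. Let $S_Y$ be the set of points at which $Y$ is not proper.

\medskip
\noindent\textbf{Jelonek's Real Jacobian Conjecture} \cite{Jel}\textbf{.}
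\emph{A polynomial local diffeomorphism $Y:\R^n\to\R^n$ with
$\codim(S_Y)\ge2$ is bijective.}

\medskip
Jelonek settled the cases $n=2$ and $\codim(S_Y)\ge3$. He also showed
that the conjecture for $\R^{2n}$ implies the Jacobian Conjecture for
$\mathbb{C}^n$, so it fails for $\R^6$ by Alp\"oge's recent
counterexample (see \cite{Gao}). The application of
Theorem~\ref{thm:fol} given in \cite[Theorem 1.3]{GM} is the case
$n=3$ under the extra hypothesis that
$\spec(Y)\cap[0,\epsilon)=\emptyset$ for some $\epsilon>0$. In
Section~3 we obtain this directly, without the extra hypothesis.

\begin{theorem}\label{thm:jel}
Let $Y:\R^3\to\R^3$ be a polynomial map with $0\notin\spec(Y)$ and
$\codim(S_Y)\ge2$. Then $Y$ is bijective.
\end{theorem}

The proof rests on Fox's completion of a covering \cite{Fox} and is
independent of Section~2. We have not found Theorem~\ref{thm:jel} in
the literature. Partial results under other extra hypotheses are in
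\cite{FMV}, \cite{BDV} and \cite{BJM}.

\section{Intersection Numbers and the Spectral Condition}

We first recall intersection numbers mod $2$ (see
\cite[Chapter X]{ST}). Let $D$ be a \emph{singular surface}, that is,
a continuous map of a compact surface with boundary into $\R^3$. We
write $D$ and $\partial D$ also for the images of the surface and of
its boundary. A path $\sigma:[0,1]\to\R^3$ is \emph{admissible} if it
misses $\partial D$ and its two ends miss $D$. For such a path,
$\sigma\cdot D\in\Z/2$ is the parity of the number of crossings of
close transverse approximations of $\sigma$ and $D$. This number is
zero if $\sigma$ misses $D$, and it is invariant under homotopies
through admissible paths. It is additive when $\sigma$ or $D$ is
divided into pieces for which it is defined.

\begin{proposition}\label{prop:path}
Let $Y=(f,g,h):\R^3\to\R^3$ be a $C^1$ map with
$\spec(Y)\cap(-\epsilon,\epsilon)=\emptyset$, and let $b\in\R$. Let
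$D$ be a singular surface with $\partial D\subset\{f<b\}$ or
$\partial D\subset\{f>b\}$. Then there is $R>0$ such that
$D\subset\{|x|<R\}$ and $\sigma\cdot D=0$ for every path $\sigma$ in
$\{f=b\}$ with both ends in $\{|x|\ge R\}$.
\end{proposition}

\begin{proof}
The compact set $Y(\partial D)$ lies in an open half-space bounded by
the plane $\{b\}\times\R^2$. Hence it lies in an open ball disjoint
from that plane, say with center $c$ and radius $r$. Choose first
$a\in(0,\epsilon)$ small and then $R$ large, so that, with $J=[-a,a]$,
\begin{align*}
 &|Y(x)-tx-c|<r &&\text{for } (x,t)\in\partial D\times J,\\
 &|Y(x)-tx-c|<Ra \ \text{ and }\ |x|<R &&\text{for } (x,t)\in D\times J.
\end{align*}
Put $\rho(x,t)=|Y(x)-tx-c|^2-R^2t^2$ and
\[
 P=\{(x,t)\in\R^3\times J:\rho(x,t)\ge r^2\},\qquad
 Q=\{(x,t):|x|<R,\ |t|<a\}.
\]
We have three facts.
\begin{itemize}
\item[(a)] $P$ misses $\partial D\times J$, and
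$P\cap(D\times J)\subset Q$. This is the choice of $a$ and $R$.
\item[(b)] The vector
$v(x,t)=\nabla_x\rho=2(DY_x-tI)^{T}\,(Y(x)-tx-c)$ is nonzero on $P$.
Indeed, $t\notin\spec(Y)$ and $|Y(x)-tx-c|\ge r$ there.
\item[(c)] If $|x|=R$, then $\rho(x,t)$ is affine in $t$, since the
coefficient of $t^2$ is $|x|^2-R^2$.
\end{itemize}

Let $\Phi_s(x,t)=(x+s\,v(x,t),\,t)$. The derivative
$\frac{\partial}{\partial s}\rho(\Phi_s(z))$ is continuous in $(s,z)$
and equals $|v(z)|^2$ at $s=0$. By (b) and compactness, it is positive
on $[0,\delta]\times(P\cap\overline Q)$ for some $\delta>0$. So there
is $\kappa>0$ such that
\begin{itemize}
\item[(d)] for all $z\in P\cap\overline Q$, we have $\Phi_s(z)\in P$
when $0\le s\le\delta$, and $\rho(\Phi_\delta(z))\ge\rho(z)+\kappa$.
\end{itemize}

By (a), a path in $P$ with both ends outside $Q$ projects to an
admissible path in $\R^3$. Call it \emph{essential} if its projection
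has intersection number $1$ with $D$. We claim that
\begin{itemize}
\item[(e)] if there is an essential path $\tau$ on which $\rho\ge m$,
then there is an essential path on which $\rho\ge m+\kappa$.
\end{itemize}

\emph{Cut.} The set $\tau^{-1}(Q)$ is a disjoint union of open
intervals. By (a), finitely many of them cover the compact set
$\tau^{-1}(D\times J)$. By additivity, the restriction of $\tau$ to the
closure of one of these is essential. So we may assume that $\tau$
lies in $\overline Q$.

\emph{Extend.} If an end $(x,t)$ of $\tau$ has $|t|<a$, then $|x|=R$.
By (c), we can prolong $\tau$ from that end along $\{x\}\times J$, in a
direction in which $\rho$ does not decrease, until $|t|=a$. This only
reparametrizes the projection. So we may also assume that both ends of
$\tau$ lie in $\{|t|=a\}$.

\emph{Push.} By (d), the paths $\Phi_s\circ\tau$, $0\le s\le\delta$,
lie in $P$. Their ends stay in $\{|t|=a\}$, hence outside $Q$. By
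homotopy invariance $\Phi_\delta\circ\tau$ is essential, and
$\rho\ge m+\kappa$ on it. This proves (e).

\smallskip
Every essential path meets $D\times J$, on which $\rho$ is bounded.
Since (e) can be repeated indefinitely, there is no essential path.

Now let $\sigma$ be as in the statement. On $\{f=b\}$ we have
$|Y-c|\ge r$, so $(\sigma,0)$ is a path in $P$ with both ends outside
$Q$. It is not essential, which means that $\sigma\cdot D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fol}]
Conjugating $Y$ by a permutation of the coordinates, we may take
$k=f$. Let $L$ be a component of $\{f=b\}$. It is an orientable
surface and a closed subset of $\R^3$. It is not compact, because
$g|_L$ has no critical point.

Suppose that $L$ is not a plane. The fundamental group of a noncompact
connected surface is free, and it is trivial only for the plane
\cite[Chapter I, \S44]{AS}. Thus $H_1(L;\Z/2)\ne0$, and some regular
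simple closed curve $\gamma\subset L$ bounds no compact region of $L$.
Every component of $L\setminus\gamma$ is then unbounded. Hence there
are paths $\sigma$ in $L$ that meet $\gamma$ exactly once,
transversally, and have both ends as far from the origin as we please.

Let $A$ be a thin annulus with core $\gamma$, transverse to $L$ and
meeting $\{f=b\}$ only in $\gamma$. Its boundary curves are
$\gamma_-\subset\{f<b\}$ and $\gamma_+\subset\{f>b\}$. Let $D_-$ be a
singular disc with boundary $\gamma_-$, for instance a cone. Then
$D_+=D_-\cup A$ is a singular disc with boundary $\gamma_+$. If the
ends of $\sigma$ are far enough away, Proposition~\ref{prop:path}
applies to both discs and gives
\[
 0=\sigma\cdot D_+=\sigma\cdot D_-+\sigma\cdot A=0+1,
\]
which is absurd. So every leaf is a plane.

Palmeira's theorem \cite{Pal} says that a transversely orientable
$C^2$ foliation of $\R^3$ by closed planes is conjugate to the product
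of a foliation of $\R^2$ with $\R$. This gives the last assertion.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The proof that the leaves are planes uses only that $Y$ is
$C^1$.
\item Proposition~\ref{prop:path} holds, with the same proof, for
$Y=(f,g):\R^2\to\R^2$ and a path $D$. This gives the injectivity
theorem of \cite{CGL}. Indeed, $g$ is strictly monotone on each
component of $\{f=b\}$, so these components are properly embedded
lines, and it suffices to show that there is at most one. Suppose there
are two, $L_1$ and $L_2$. Choose a point $x_1$ with $f(x_1)\ne b$ on
the side of $L_1$ away from $L_2$, and a point $x_2$ near $L_2$ at
which $f-b$ has the same sign. A path $D$ from $x_1$ to $x_2$ has
intersection number $1$ with every sufficiently large arc of $L_1$,
contrary to the proposition.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:jel}}

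We use two known facts about a polynomial map $Y:\R^n\to\R^n$. The set
$S_Y$ is closed and semi-algebraic \cite{Jel}. If $Y$ is injective,
then it is surjective \cite{BR}. We also use that a compact
semi-algebraic set has a finite triangulation in which a given closed
semi-algebraic subset is a subcomplex \cite[Theorem 9.2.1]{BCR}.

\begin{proof}[Proof of Theorem \ref{thm:jel}]
Triangulate $S^3=\R^3\cup\{\infty\}$ so that the $1$-skeleton $T$
contains $S_Y\cup\{\infty\}$. The set $W=Y^{-1}(S^3\setminus T)$ is
open and dense in $\R^3$. The map $Y:W\to S^3\setminus T$ is a proper
local homeomorphism, hence a finite covering.

We complete this covering as in \cite{Fox}. Take one closed
tetrahedron for each lift to $W$ of an open tetrahedron of $S^3$. For
each lift of an open triangle, glue the two adjacent tetrahedra along
the corresponding closed face. The result is a finite complex $X$, with
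a map $p:X\to S^3$ that sends each closed cell homeomorphically onto a
simplex. The complement of the $1$-skeleton $X^1$ is $W$, and $p=Y$
there. Since all identifications come from gluing faces in pairs, $p$
has the following local form.
\begin{itemize}
\item[(a)] The tetrahedra around an edge $e$ of $X$ form a single
cycle. Near an interior point of $e$, the map $p$ is equivalent to
$(z,s)\mapsto(z^{d},s)$ on $\mathbb{C}\times\R$, for some $d\ge1$. We
call $e$ \emph{branched} if $d>1$.
\item[(b)] The link $\Lambda_w$ of a vertex $w$ of $X$ is a closed
connected surface. Near $w$, the map $p$ is the cone on a branched
covering $\Lambda_w\to S^2$, whose critical points correspond to the
branched edges at $w$.
\end{itemize}
Thus, if $N$ is a small conical neighborhood of $y\in S^3$, then
$p^{-1}(N)$ is a disjoint union of conical neighborhoods $N_q$ of the
points $q\in p^{-1}(y)$, and each $N_q\cap W$ is connected.

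\begin{itemize}
\item[(c)] The inclusion $W\subset X$ extends to an open embedding
$j:\R^3\to X$ with $p\circ j=Y$.
\end{itemize}
To see this, let $x\in\R^3$ and $y=Y(x)$. Take $N$ so small that $Y$
maps a neighborhood $V$ of $x$ homeomorphically onto $N$. Then
$V\cap W$ is a one-sheeted component of the covering over
$N\setminus T$, so it equals $N_q\cap W$ for some $q$. By (a) and (b),
$p:N_q\to N$ is then a homeomorphism. Put
$j=(p|_{N_q})^{-1}\circ Y$ on $V$. These local definitions are the
identity on the dense set $W$, so they fit together to give a local
homeomorphism $j$. If $V_1,V_2\subset\R^3$ are disjoint open sets, the
open set $j(V_1)\cap j(V_2)$ misses $W$, because $j^{-1}(W)=W$. It is
therefore empty, and $j$ is injective.

\begin{itemize}
\item[(d)] $X$ is simply connected.
\end{itemize}
It is connected because $j(\R^3)$ is dense. Divide a loop in $X$ into
arcs, each lying in some $N_q$, and move the division points slightly
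into $W$. As $N_q$ is contractible and $N_q\cap W$ is connected, each
arc can be deformed into $W$ with its ends fixed. The loop then lies in
$j(\R^3)$, where it contracts.

\begin{itemize}
\item[(e)] The compact set $\Gamma=X\setminus j(\R^3)\subset X^1$
contains no circle.
\end{itemize}
In \v{C}ech cohomology there is an exact sequence
\[
 H^1(X)\longrightarrow H^1(\Gamma)\longrightarrow
 H^2_c(X\setminus\Gamma)\cong H^2_c(\R^3)=0,
\]
so $H^1(\Gamma)=0$ by (d). A circle in $\Gamma$ would be a retract of
the graph $X^1$, hence of $\Gamma$, and would give $H^1(\Gamma)\ne0$.

\smallskip
Since $p$ is locally injective on $j(\R^3)$, the branched edges lie in
$\Gamma$. By (e) they form a finite forest. If this forest is not
empty, some vertex $w$ belongs to exactly one branched edge, and
$\Lambda_w\to S^2$ has exactly one critical point. Removing the
critical value and its preimages leaves a connected unbranched covering
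of a plane. Such a covering has one sheet, which is impossible when
there is a critical point.

So no edge is branched. By (a) and (b), $p$ is then a local
homeomorphism, since a connected unbranched covering of $S^2$ has one
sheet. As $X$ is compact and connected and $S^3$ is simply connected,
$p$ is a homeomorphism. Hence $Y=p\circ j$ is injective, and it is
bijective by \cite{BR}.
\end{proof}

\end{document}
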